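\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Tournaments and the chromatic number of the square of the $8$-cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The square of the $8$-cube, $Q_8^2$, is the graph on the binary words of
length $8$ in which words at Hamming distance $1$ or $2$ are adjacent.
Kokkala and \"Osterg{\aa}rd showed that its chromatic number is $13$, using
a coloring obtained by computer search. A short, self-contained proof that
needs no computer is here given. The vertices of $Q_8^2$ are viewed as
rooted tournaments on four points. Sixteen of these form one color class,
and a simple rule assigns to each of the others a sign and one of the six
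cyclic orders of the points. This gives $1+2\cdot 6=13$ colors. The matching
lower bound follows from two sums of squares.
\end{abstract}

\section{Introduction}

The \emph{$k$th power of the $n$-cube}, $Q_n^k$, has vertex set
$\mathbb{Z}_2^n$, and two distinct words are adjacent if they differ in at
most $k$ coordinates. Its chromatic number is denoted by
$\chi_{\bar{k}}(n)$. These numbers arise in the study of cube-like graphs,
that is, Cayley graphs of $\mathbb{Z}_2^n$ \cite[Section~9.7]{JT95}, and in
the design of optical networks \cite{W97}.

For a long time, $n=8$ was the first length for which $\chi_{\bar{2}}(n)$
was unknown. A bound on codes due to Best, Brouwer, MacWilliams, Odlyzko, and
Sloane \cite{BBMOS78} implies that $13$ colors are necessary, whereas the
colorings of Hougardy and Royle use $14$; see \cite{Z01} and
\cite[Section~9.7]{JT95}. Kokkala and \"Osterg{\aa}rd closed the gap by
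computer search. In \cite{KO15} they give a $13$-coloring as a table of all
$256$ words, with $2400$ pairs of equally colored words to be checked. In
\cite{KO16} they give one by listing two codes, of sizes $16$ and $20$, and
generators for a group of order $48$. To verify that coloring directly, one
checks $310$ distances, generates the twelve images of the larger code, and
confirms that every word is covered.

We shall here prove that $\chi_{\bar{2}}(8)=13$ by coloring rooted
tournaments on four points. The coloring is defined by a rule, so there is
no covering to verify. The rule does not depend on the names of the points,
so twelve of the color classes are handled at once, by four distances and
eighteen comparisons of strings of length~$6$, all displayed below. A parity
argument handles the last class. The lower bound is also proved in full.

The rule was obtained by analyzing the symmetric coloring in \cite{KO16},
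and it produces that coloring up to isomorphism. What is new is the
description by tournaments and the resulting proof, which relies on no
earlier result. The classification of symmetric colorings in \cite{KO16} is
not needed for the chromatic number and is not considered here.

The paper has three further sections. Section~\ref{sec:codes} contains the
terminology of codes and the lower bound. In Section~\ref{sec:tournaments},
we describe $Q_8^2$ by tournaments and construct the coloring. The
consequence for larger cubes is recalled in Section~\ref{sec:extend}.

\section{Binary codes and the lower bound}
\label{sec:codes}

A \emph{binary code} of length $n$ is a subset of $\mathbb{Z}_2^n$. We write
$d(u,v)$ for the Hamming distance between two words and $\wt(u)$ for the
number of ones in $u$. A color class of $Q_8^2$ is a code in which distinct
words have distance at least $3$.

Such a code has at most $20$ words \cite{BBMOS78}, but the easier bound $21$
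is enough for us. The following argument is Delsarte's linear programming
method \cite{D73} with one additional constraint, in the manner of
\cite{BBMOS78}, written out directly.

\begin{lem}
\label{lem:lower}
An independent set of $Q_8^2$ has at most $21$ vertices.
\end{lem}
\begin{proof}
Let the set have $M>0$ words. Append a parity bit to each word, so that the
distances between distinct words lie in $\{4,6,8\}$. Each of these words has
at most one other at distance $8$, since two words at distance $1$ from its
complement would be at distance $2$ from each other.

Replacing $0$ and $1$ by $1$ and $-1$ gives a set $X\subseteq\{\pm1\}^9$ in
which distinct vectors have inner product $1$, $-3$, or $-7$, the last value
corresponding to distance $8$. The polynomial $f(t)=t^2+2t-3$ vanishes at
$1$ and $-3$, and $f(9)=96$ and $f(-7)=32$. Hence
\begin{align*}
(96+32)M &\geq \sum_{u,v\in X} f(u\cdot v)\\
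&= \sum_{i,j=1}^{9}\Bigl(\sum_{u\in X}u_iu_j\Bigr)^2
 +2\sum_{i=1}^{9}\Bigl(\sum_{u\in X}u_i\Bigr)^2-3M^2
 \;\geq\; 6M^2,
\end{align*}
because the terms with $i=j$ contribute $9M^2$. Thus $M\leq 128/6<22$.
\end{proof}

\section{Partitions of rooted tournaments}
\label{sec:tournaments}

\subsection{Construction}

A \emph{tournament} on the set of \emph{points} $\mathbb{Z}_4$ contains
exactly one of the arcs $p\to q$ and $q\to p$ for each pair of distinct
points. We identify a tournament $T$ with the word
$t_1t_2\cdots t_6\in\mathbb{Z}_2^6$ that has $t_i=1$ when $T$ contains the
$i$th of the arcs
\[
0\to1,\quad 1\to2,\quad 2\to3,\quad 3\to0,\quad 0\to2,\quad 1\to3.
\]
Then $d(T,T')$ is the number of arcs that must be reversed to turn $T$ into
$T'$. A \emph{rooted tournament} is a pair $(T,r)$, where the \emph{root}
$r$ is a point. There are $64\cdot4=256$ such pairs.

\begin{lem}
\label{lem:model}
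The graph $Q_8^2$ is isomorphic to the graph $\Gamma$ on the rooted
tournaments in which $(T,r)$ and $(T',r')$ are adjacent exactly when
\[
r=r' \text{ and } d(T,T')=2,
\qquad\text{or}\qquad
r\neq r' \text{ and } d(T,T')\leq 1.
\]
\end{lem}
\begin{proof}
For this proof, label the four possible roots by the words of
$\mathbb{Z}_2^2$ in any way. Write a word of length $8$ as $(T,u)$ with
$T\in\mathbb{Z}_2^6$ and $u\in\mathbb{Z}_2^2$. Map it to $(T,r)$, where
$r=u$ if $\wt(T)$ is even and $r=u+11$ if $\wt(T)$ is odd. This is a
bijection. Two words $(T,u)$ and $(T',u')$ are adjacent in $Q_8^2$ in
precisely three cases: $d(T,T')=0$ and $u\neq u'$; $d(T,T')=1$ and
$u\neq u'+11$; $d(T,T')=2$ and $u=u'$. The condition on $u$ and $u'$ says
that $r\neq r'$ in the first two cases and that $r=r'$ in the third.
\end{proof}

Every permutation of the points induces an automorphism of $\Gamma$. So does
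\emph{reversal}, which reverses all arcs and keeps the root.

Call a rooted tournament \emph{special} if the root has outdegree $0$ or $3$
and the other three points form a directed cycle, and let $S$ be the set of
these. A rooted tournament that is not special is \emph{positive} if its
root has odd outdegree, and \emph{negative} otherwise. Reversal changes
outdegree $k$ into $3-k$ and preserves $S$, so it exchanges the positive and
the negative rooted tournaments.

To each positive $(T,r)$ we assign a cyclic order of the four points as
follows.
\begin{enumerate}[label=(\roman*)]
\item If $r$ has outdegree $3$, then the other points do not form a directed
cycle, so there is a unique way to name them $x,y,z$ with $z\to y\to x$ and
$z\to x$. Assign $(r\,x\,y\,z)$.
\item If $r$ has outdegree $1$, then there is a unique way to name the other
points $x,y,z$ with $r\to x$ and $y\to z$. Assign $(r\,x\,y\,z)$ if $y\to x$
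and $(r\,y\,z\,x)$ if $x\to y$.
\end{enumerate}
For each of the six cyclic orders $\sigma$, let $C_\sigma^+$ be the set of
positive rooted tournaments that are assigned $\sigma$, and let $C_\sigma^-$
be its image under reversal. By construction, $S$ and the twelve sets
$C_\sigma^\pm$ partition the vertex set of $\Gamma$.

\subsection{Results}

\begin{lem}
\label{lem:special}
The set $S$ is independent in $\Gamma$.
\end{lem}
\begin{proof}
Two members of $S$ with the same root differ in the three arcs at the root,
in the three arcs of the cycle, or in all six arcs, so they are not adjacent.

The outdegrees in a member of $S$ are $3,1,1,1$ or $0,2,2,2$, with the root
listed first. In particular, the tournament determines the root. Moreover,
the four outdegrees have the same parity, and reversing a single arc destroys
this property. Members with different roots therefore have $d(T,T')\geq2$.
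\end{proof}

\begin{lem}
\label{lem:cyclic}
Each of the sets $C_\sigma^\pm$ is independent in $\Gamma$.
\end{lem}
\begin{proof}
Rules (i) and (ii) commute with permutations of the points. Applying such a
permutation, and reversal if necessary, we need only consider
$C=C^+_{(0\,1\,2\,3)}$. The members of $C$ with root $0$ are read off from
the rules, with $*$ standing for an arbitrary bit:
\[
\begin{array}{lclc}
\text{Rule} & (x,y,z) & \text{Arcs} & \text{Pattern}\\
\hline
\text{(i)} & (1,2,3) &
0{\to}1,\ 2{\to}1,\ 3{\to}2,\ 0{\to}3,\ 0{\to}2,\ 3{\to}1 & \texttt{100010}\\
\text{(ii)},\ y{\to}x & (1,2,3) &
0{\to}1,\ 2{\to}1,\ 2{\to}3,\ 3{\to}0,\ 2{\to}0 & \texttt{10110*}\\
\text{(ii)},\ x{\to}y & (3,1,2) &
1{\to}0,\ 1{\to}2,\ 0{\to}3,\ 2{\to}0,\ 3{\to}1 & \texttt{01*000}
\end{array}
\]
The rotation $p\mapsto p+1$ preserves $C$. Given two members of $C$, we may
therefore assume that one has root $0$ and the other has root $0$, $1$, or
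$2$.

Suppose that both roots are $0$. Of the five words above, those of even
weight are $100010$, $101101$, $011000$, and those of odd weight are
$101100$, $010000$. Any two of the same parity have distance $4$, so
distance $2$ does not occur.

The members with root $1$ or $2$ are obtained by rotating once or twice. On
words, the rotation acts as
\[
t_1t_2t_3t_4t_5t_6\mapsto t_4t_1t_2t_3\bar t_6t_5,
\qquad\text{where } \bar t=1-t.
\]
Table~\ref{tab:differences} shows that each resulting pattern differs from
each pattern with root $0$ in at least two coordinates where neither has
a~$*$. Hence $d(T,T')\geq2$ whenever the roots are different.
\end{proof}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{cc|lll}
Root & Pattern & \texttt{100010} & \texttt{10110*} & \texttt{01*000}\\
\hline
1 & \texttt{010011} & $1,2,6$   & $1,2,3,4,5$ & $5,6$\\
1 & \texttt{1101*0} & $2,4$     & $2,3$       & $1,4$\\
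1 & \texttt{001*10} & $1,3$     & $1,5$       & $2,5$\\
2 & \texttt{001001} & $1,3,5,6$ & $1,4$       & $2,6$\\
2 & \texttt{11101*} & $2,3$     & $2,4,5$     & $1,5$\\
2 & \texttt{*00111} & $4,6$     & $3,5$       & $2,4,5,6$
\end{tabular}
\caption{Coordinates in which the patterns differ}
\label{tab:differences}
\end{center}
\end{table}

\begin{thm}[Kokkala and \"Osterg{\aa}rd]
\label{thm:main}
$\chi_{\bar{2}}(8)=13$.
\end{thm}
\begin{proof}
Lemmas~\ref{lem:model}--\ref{lem:cyclic} give a partition of $Q_8^2$ into
$13$ independent sets. By Lemma~\ref{lem:lower}, twelve independent sets
cover at most $12\cdot21=252$ of the $256$ vertices.
\end{proof}

For comparison only, we record how the partition in
\cite[Section~4.2]{KO16} translates into the one above. It is given there on
the even-weight words $c_1c_2\cdots c_9$. Associate with such a word the
tournament $c_6c_8\bar c_4c_7c_5c_1$, with root $0$, $1$, $2$, or $3$
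according as $c_2c_3c_9$ or its complement is $001$, $100$, $000$, or $010$.
The codes $C_0$ and $C_1$ of that paper then become $S$ and
$C^+_{(0\,1\,2\,3)}$, and its group of order $48$ becomes the group generated
by reversal and the permutations of the points.

\section{Extending colorings to larger cubes}
\label{sec:extend}

As noted in \cite{KO16}, Theorem~\ref{thm:main} can be combined with the
doubling bound of \"Osterg{\aa}rd \cite[Theorem~1]{O04}. We include the
argument for completeness.

\begin{thm}
For every $i\geq0$, we have $\chi_{\bar{2}}(9\cdot2^i-1)\leq13\cdot2^i$.
\end{thm}
\begin{proof}
By induction, it is enough to show that
$\chi_{\bar{2}}(2n+1)\leq2\chi_{\bar{2}}(n)$. Given a proper coloring
$\varphi$ of $Q_n^2$, color
$(u,v,b)\in\mathbb{Z}_2^n\times\mathbb{Z}_2^n\times\mathbb{Z}_2$ with the
pair consisting of $\varphi(u+v)$ and the parity of $\wt(v)+b$. Suppose that
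two words at distance at most $2$ receive the same color. Their sums $u+v$
are at distance at most $2$ and hence equal, so the words differ by some
$(e,e,\beta)$ with $\beta\in\{0,1\}$. Now $2\wt(e)+\beta\leq2$ and
$\wt(e)+\beta$ is even, which forces $e=0$ and $\beta=0$.
\end{proof}

\end{document}
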